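\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title[Couplings of representations and random matrices]
{Representations of Lie groups and random matrices: couplings and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Av}{Av}
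\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{abstract}
Collins and \'Sniady proved that large representations of a fixed compact Lie
group converge in moments to invariant random matrices. We realize each
representation and its random matrix on one non-commutative probability space,
with error bounds valid for all compact connected groups at once. This gives a
version of their theorem without moment assumptions. For an irreducible
representation of a semisimple group with highest weight $\lambda$, the least
possible error in $L^p$ has order $|\lambda|^{1/2}$ for $p<2$, order
$(|\lambda|\log|\lambda|)^{1/2}$ for $p=2$, and order $|\lambda|^{1-1/p}$ for
$p>2$. The coupling is built from the sign of an operator-valued semicircular
element.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Need for a quantitative theory}
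A representation $\rho$ of a compact connected Lie group $G$ gives two random
vectors in the Lie algebra $\g$. The first, $X=-i\rho$, has non-commuting
coordinates. The second, $A$, is classical: it is the $G$-invariant random
matrix whose eigenvalues are given by the highest weight of a random
irreducible component of $\rho$. The main theorem of Collins and \'Sniady
\cite[Section 4.1]{CS} says that, for fixed $G$ and $\e_n\to0$, the vectors
$\e_nX_n$ converge in moments exactly when the rescaled highest weights do.
Restrictions and tensor products then become corners and sums of random
matrices, as in the earlier work of Heckman \cite{Hec}.

This leaves three questions. The first is raised in \cite[Section 4.3]{CS}: can
convergence in moments be replaced by a probabilistic notion which makes sense
for non-commuting variables and preserves the equivalence? The second is how
far $X$ is from $A$. The third is what happens when the group varies.

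\subsection{The main result: representations are close to random matrices}
We use the Wasserstein distance $W_p$ of Biane and Voiculescu \cite{BV}. Let
$\delta$ be half the sum of the positive roots and put
$v=2\langle\lambda,\delta\rangle$. For every irreducible representation of
every compact connected group we prove
\begin{equation}\label{eq:intro}
v\le W_2(X,A)^2\le v+\frac8{\pi^2}\,v\log\Big(1+\frac{|\lambda|^2}{v}\Big),
\end{equation}
together with a tail estimate and a version for reducible representations
(Theorem \ref{th:coupling}). The tail estimate answers the first question
(Theorem \ref{th:weak}).

The logarithm in \eqref{eq:intro} is necessary. For each semisimple group the
upper bound is asymptotically within a factor of $5$ of the distance squared
from $X$ to \emph{any} classical random vector (Theorem \ref{th:log}). We also
find the exact order of $W_p$ for all $1\le p\le\infty$, uniformly up to the
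walls of the Weyl chamber (Theorem \ref{th:rates}). We do not determine the
exact constant in front of the logarithm; see Section \ref{sec:open}.

\subsection{The main tool: the sign of a semicircular element}
Coherent states \cite{Sim} give a completely positive map which sends $X$ to
$A$. A coupling needs more, namely a map which factors through a tracial
algebra \cite{GJNS}. We use the coherent-state map as the covariance of an
operator-valued semicircular element $H$ \cite{Shl}. The symmetry $\sgn H$
carries functions on $G$ into the algebra in which the representation lives.
This is a free analogue of L\"owdin's symmetric orthogonalization. Free
variables have been used before to dilate Markov maps, for instance in
\cite{Dab}.

The logarithmic lower bound comes from a cubic trace identity, applied on all
scales. It is modelled on the formula $\Tr(P-Q)^3$ for the index of a pair of
projections \cite{ASS}. The lower bound for $p>2$ refines a dimension count of
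Choi \cite{Cho}.

\subsection{Series of Lie groups}
For the groups $U(N)$ with scaling $\hbar_N$, Biane \cite{Bia} related
representations to free probability when $\hbar_N$ decays superpolynomially.
Collins and \'Sniady \cite{CS2} reached $\hbar_N=o(1/N)$, and Bufetov and Gorin
\cite{BG} found new behavior when $\hbar_N$ has order $1/N$. Collins, Novak and
\'Sniady \cite{CNS} proved asymptotic freeness whenever $\hbar_N\to0$. These
results concern moments of spectral measures, and ours neither contain them nor
follow from them. We show that $\hbar_N=o(1/N)$ is exactly the range in which
the representation itself is close to a classical random matrix
(Corollary \ref{co:unitary}).

\subsection{Almost commuting matrices}
For fixed $G$ and bounded $\e_n\lambda_n$, convergence in $W_2$ without a rate
follows from \cite{CS} and the comparison of topologies in \cite{GJNS}. General
theorems on almost commuting matrices \cite{Gle,BK} give rates which
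deteriorate with the number $m$ of matrices. For commutators of size $\e$, the
bound of \cite{BK} on the distance to commuting matrices is
$C_m\e^{1/3^{m-1}}$. For representations we get $\sqrt{\e\log(1/\e)}$, which is
optimal. The threshold $p=2$ is familiar from Balian--Low theorems for Gabor
and periodic Wannier bases \cite{NO,MPPT}. Our lower bounds assume no such
structure.

\subsection{Overview of this article}
Sections \ref{sec:nc} and \ref{sec:prelim} fix the notation.
Section \ref{sec:main} contains the main theorems, followed by the lemmas on
which they rest. Section \ref{sec:appl} gives applications.

\section{Non-commutative random variables}\label{sec:nc}

\subsection{Non-commutative probability spaces}
We work in von Neumann algebras $\A$ with a faithful normal tracial state $\E$.
A random variable is an operator $T$ affiliated with $\A$. We write
$\|T\|_p=(\E|T|^p)^{1/p}$ and $\PP(|T|>s)=\E\,1_{(s,\infty)}(|T|)$. The
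operator norm is $\|T\|=\|T\|_\infty$. The rank $\rk T=\PP(|T|>0)$ is
subadditive and does not increase under multiplication. We use two standard
facts \cite{FK}:
\begin{itemize}
\item if $\|T-T'\|\le s$, then $\PP(|T|>s)\le\rk T'$;
\item if $F$ is convex and increasing on $[0,\infty)$ and $F(0)=0$, then
$T\mapsto\E F(|T|)$ is convex.
\end{itemize}

\subsection{Random vectors and couplings}
Fix an invariant scalar product on $\g$, identify $\g^*$ with $\g$, and choose
an orthonormal basis $(e_a)_{1\le a\le m}$. A \emph{random vector} in $\g$ is a
linear map $x\mapsto Z(x)$ from $\g$ to self-adjoint random variables. Put
$Z_a=Z(e_a)$ and $\|Z\|_p^2=\sum_a\|Z_a\|_p^2$. The vector is \emph{classical}
if its coordinates generate a commutative von Neumann algebra. It is then an
ordinary random element of $\g$.

A \emph{coupling} of $X$ and $Y$ is a pair of trace-preserving embeddings of
the von Neumann algebras which they generate into a common space $(\A,\E)$.
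Define
\[
W_p(X,Y)=\inf_{\text{couplings}}\|X-Y\|_p,\qquad
D_p(X)=\inf_{Y\text{ classical}}W_p(X,Y).
\]
For bounded $X$ we may, by approximation, restrict the last infimum to vectors
$Y$ with finitely many values. We always do so, and we denote by $P_y$ the
indicator of $\{Y=y\}$.

\section{Preliminaries of representation theory}\label{sec:prelim}

\subsection{Roots and highest weights}
Throughout, $G$ is compact and connected. Choose a maximal abelian subalgebra
$\h\subseteq\g$ and positive roots. Normalize the complex root vectors by
$[h,E_\alpha]=i\langle\alpha,h\rangle E_\alpha$ and
$\langle E_\alpha,E_{-\alpha}\rangle=1$, where the scalar product is extended
bilinearly. Then $[E_\alpha,E_{-\alpha}]=i\alpha$. We may write
$E_{\pm\alpha}=(u_\alpha\mp iu'_\alpha)/\sqrt2$, where the vectors
$u_\alpha,u'_\alpha\in\g$, $\alpha>0$, are orthonormal and
$[u_\alpha,u'_\alpha]=\alpha$.

Each $y\in\g$ is conjugate to a unique dominant element $y^+\in\h$, called its
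\emph{eigenvalues}. Put
\[
v(y)=2\langle y^+,\delta\rangle=\sum_{\alpha>0}\langle y^+,\alpha\rangle.
\]
This function is continuous and $0\le v(y)\le2|\delta||y|$. If $G$ is
semisimple, then $v(y)$ is comparable to $|y|$.

A finite-dimensional unitary representation $\rho$ on $V$ defines the random
vector $X(x)=-i\rho(x)$ over $(\End V,\tr)$, where $\tr$ is the normalized
trace. Thus $e^{iX(x)}=\rho(\exp x)$. If $\rho$ is irreducible with highest
weight $\lambda$, then
\begin{equation}\label{eq:casimir}
\|X(x)\|\le|\lambda||x|,\qquad\sum_aX_a^2=|\lambda|^2+v(\lambda).
\end{equation}
In general, $\lambda$ denotes the \emph{random highest weight}: each
irreducible component is chosen with probability proportional to its dimension.
The random matrix of $\rho$ is $A=\Ad_g\lambda$, where $g$ is Haar distributed
and independent of $\lambda$.

\subsection{Coherent states}\label{sec:coherent}
Let $\rho$ be irreducible of dimension $d$. If $v=v(\lambda)$ vanishes, then
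$d=1$ and $X=A$, so suppose $v>0$. Put $C=|\lambda|^2+v$ and $c=|\lambda|^2/C$.
Let $\psi$ be a unit highest weight vector and $\psi_g=\rho(g)\psi$. Define
$\sigma:\End V\to L^\infty(G)$ and $\sigma^*:L^\infty(G)\to\End V$ by
\[
(\sigma T)(g)=\langle\psi_g,T\psi_g\rangle,\qquad
\sigma^*f=d\int_Gf(g)\,|\psi_g\rangle\langle\psi_g|\,dg.
\]
These maps are completely positive, unital (by Schur's lemma), trace-preserving
and adjoint to each other. Hence $\Phi=\sigma^*\sigma$ satisfies
$0\le\Phi\le1$ as an operator on $L^2(\End V)$. Clearly $\sigma X(x)=A(x)$.

\begin{lemma}\label{le:coherent}
\begin{enumerate}
\item $\sum_a\tr(X_a\Phi^kX_a)\ge Cc^k$ for $k\ge1$.
\item $\sum_a(\sigma^*A_a)^2$ is a scalar between $|\lambda|^2-v$ and
$|\lambda|^2$.
\item $\|\sigma^*A(x)-X(x)\|\le2|\delta||x|$ for $x\in\g$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\sum_a\tr X_a^2=C$ and $\sum_a\tr(X_a\Phi X_a)=|\lambda|^2$. So (1) is
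Jensen's inequality for the spectral measure of $\Phi$. The operator in (2)
commutes with $G$, and is therefore scalar. Its trace
$\sum_a\tr(X_a\Phi^2X_a)$ lies between $Cc^2=|\lambda|^2-cv$ and $|\lambda|^2$.

For (3) it suffices to verify the known formula
$X=\sigma^*\big(\Ad_g(\lambda+2\delta)\big)$. Put $P=|\psi\rangle\langle\psi|$
and let $\Av$ denote the average over $G$ in $\g\otimes\End V$. The tensor
$X=\sum_ae_a\otimes X_a$ is invariant, so $X=d\Av(\sum_ae_a\otimes X_aP)$. For
$\alpha>0$ we have $X(E_\alpha)P=0$ and $PX(E_{-\alpha})=0$. Hence
\[
\sum_ae_a\otimes X_aP=\lambda\otimes P+
\sum_{\alpha>0}E_\alpha\otimes[X(E_{-\alpha}),P].
\]
The average vanishes on the image of the action of $E_{-\alpha}$. Thus the term
indexed by $\alpha$ has the same average as
$-i[E_\alpha,E_{-\alpha}]\otimes P=\alpha\otimes P$. This gives
$X=d\Av\big((\lambda+2\delta)\otimes P\big)$.
\end{proof}

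\section{Couplings of representations and random matrices}\label{sec:main}

\subsection{The main results}
In the first theorem the constants do not depend on the group. Terms with $v=0$
are read as zero.

\begin{theorem}\label{th:coupling}
Let $\rho$ be a representation of a compact connected Lie group, let $\lambda$
be its random highest weight, and put $v=v(\lambda)$. There is a coupling of
$X$ and $A$ such that
\begin{equation}\label{eq:L2}
\|X-A\|_2^2\le\E\Big[v+\frac8{\pi^2}\,v\log\Big(1+\frac{|\lambda|^2}v\Big)\Big]
\end{equation}
and, for every unit vector $x\in\g$ and every $s>0$,
\begin{equation}\label{eq:tail}
\PP\big(|X(x)-A(x)|>s\big)\le
\E\min\Big(1,\frac{10^3\,|\delta||\lambda|}{s^2}\Big).
\end{equation}
Conversely, $D_2(X)^2\ge\E v$.
\end{theorem}

\begin{proof}
Lemma \ref{le:coupling} treats irreducible representations. In general, take
the direct sum of the resulting spaces, weighted by the law of $\lambda$.

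For the converse, \eqref{eq:casimir} shows that on each irreducible component,
and for each $y\in\g$,
\[
\sum_a(X_a-y_a)^2=|\lambda|^2+v-2X(y)+|y|^2\ge v.
\]
So $\|X-Y\|_2^2=\sum_y\E\big[P_y\sum_a(X_a-y_a)^2\big]\ge\E v$ for classical
$Y$.
\end{proof}

In the next two theorems $G$ is fixed and $0<\e_n\to0$. The vectors $X_n$ and
$A_n$ and the random highest weight $\lambda_n$ belong to a representation
$\rho_n$. The letter $A$ now stands for an arbitrary $G$-invariant random
matrix.

\begin{theorem}\label{th:weak}
With no assumption on the moments of $A$, the following are equivalent:
\begin{enumerate}
\item $\e_n\lambda_n$ converges weakly to the eigenvalues $A^+$;
\item there are couplings of $\e_nX_n$ and $A$ such that $\e_nX_n(x)-A(x)\to0$
in probability for each $x\in\g$;
\item for all $x_1,\dots,x_k\in\g$ and bounded continuous functions
$f_1,\dots,f_k$,
\[
\tr\big[f_1(\e_nX_n(x_1))\cdots f_k(\e_nX_n(x_k))\big]\to
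\E\big[f_1(A(x_1))\cdots f_k(A(x_k))\big];
\]
\item for each $x\in\g$ the spectral measure of $\e_nX_n(x)$ converges weakly
to the law of $A(x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By Skorokhod's theorem we may suppose that $\e_n\lambda_n\to\Lambda$
almost surely, where $\Lambda$ has the law of $A^+$. The space $\A_\lambda$ of
Lemma \ref{le:coupling} contains the Haar variable $g$. Therefore
$\bigoplus_\lambda\A_\lambda\otimes L^\infty(\{\lambda_n=\lambda\})$ carries
$X_n$, $A_n=\Ad_g\lambda_n$ and $A=\Ad_g\Lambda$. Here
$|\e_nA_n-A|=|\e_n\lambda_n-\Lambda|\to0$. Since $\e_n^2|\lambda_n|\to0$ in
probability, \eqref{eq:tail} shows that $\e_n(X_n(x)-A_n(x))\to0$ in
probability. This proves (2).

Assume (2). By the resolvent identity, $f(\e_nX_n(x))-f(A(x))\to0$ in
probability when $f(t)=(t\pm i)^{-1}$. These differences are bounded, so they
tend to zero in $L^2$. The Stone--Weierstrass theorem extends this to
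$f\in C_0(\R)$. In particular the spectral measures are tight, and a cutoff
extends it to bounded continuous $f$. This gives (3), which contains (4).

Assume (4). In an irreducible component with $\lambda\ne0$ we have
$\sum_a\tr X_a^2\ge|\lambda|^2$ and $\|X_a\|\le|\lambda|$. It follows that
$\sum_a\PP(|X_a|>|\lambda|/\sqrt{2m})\ge1/2$. Hence, for any representation,
\begin{equation}\label{eq:tight}
\PP(|\lambda|>r)\le2\sum_a\PP\big(|X_a|>r/\sqrt{2m}\big).
\end{equation}
So $(\e_n\lambda_n)$ is tight. Let $A'$ be the invariant random matrix whose
eigenvalues are a subsequential limit. By (1)$\Rightarrow$(4), $A'(x)$ and
$A(x)$ have the same law for each $x$. By the Cram\'er--Wold theorem $A'$ and
$A$ have the same law, which proves (1).
\end{proof}

\begin{remark}
The comparison of moments in \cite{CS} follows as well. By \eqref{eq:tight},
either condition of the main theorem there bounds all moments of
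$\e_n\lambda_n$. Then \eqref{eq:tail}, with the bound $2|\lambda|$ on each
component, gives $\e_n\|X_n-A_n\|_p\to0$ for all finite $p$. By H\"older's
inequality the mixed moments of $\e_nX_n$ and $\e_nA_n$ differ by $o(1)$.
\end{remark}

\begin{theorem}\label{th:log}
Suppose that $\e_n\lambda_n$ converges weakly to $A^+$ and that
$\sup_n\E|\e_n\lambda_n|^2<\infty$. Put $L_n=\log(1/\e_n)$. Then
\begin{multline*}
\frac{\sqrt3}{10}\,\E v(A)\le\liminf_n\frac{D_2(\e_nX_n)^2}{\e_nL_n}\\
\le\limsup_n\frac{W_2(\e_nX_n,\e_nA_n)^2}{\e_nL_n}\le\frac8{\pi^2}\,\E v(A).
\end{multline*}
\end{theorem}

\begin{proof}
Put $\Lambda_n=\e_n\lambda_n$ and $v_n=v(\Lambda_n)$. By uniform integrability,
$\E v_n\to\E v(A)$. For $\e_n\le1$ we have
\[
v_n\log\Big(1+\frac{|\Lambda_n|^2}{\e_nv_n}\Big)\le v_nL_n+|\Lambda_n|^2,
\]
so \eqref{eq:L2} gives the upper bound.

Choose couplings with classical vectors $Y_n$ such that $Z_n=\e_nX_n-Y_n$
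satisfies $\|Z_n\|_2^2\le D_2(\e_nX_n)^2+\e_n=O(\e_nL_n)$. If $y=\Ad_gy^+$, the
orthonormal vectors $u_{\alpha,y}=\Ad_gu_\alpha$ and
$u'_{\alpha,y}=\Ad_gu'_\alpha$ satisfy
\[
\sum_{\alpha>0}\langle y,[u_{\alpha,y},u'_{\alpha,y}]\rangle=v(y).
\]
Fix $\theta>0$. The function $v$ is continuous, the law of $A$ is inner
regular, and $\E|A|<\infty$. So there are finitely many points $y_k$ and
Lipschitz functions $\chi_k:\g\to[0,1]$, with disjoint compact supports in
small balls about the $y_k$, such that
\[
\sum_k\sum_{\alpha>0}
\E\big[\chi_k(A)^3\langle A,[u_{\alpha,y_k},u'_{\alpha,y_k}]\rangle\big]
\ge\E v(A)-\theta.
\]
Apply Lemma \ref{le:cubic} to each pair $(k,\alpha)$ and add the results. By
orthonormality and $\sum_k\chi_k^2\le1$, the sum of the numerators is at most
$\|Z_n\|_2^2$. Finally let $\theta\to0$.
\end{proof}

\begin{theorem}\label{th:rates}
Let $G$ be semisimple and $1\le p\le\infty$. For all irreducible
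representations with highest weight $\lambda\ne0$,
\[
D_p(X)\asymp W_p(X,A)\asymp
\begin{cases}
|\lambda|^{1/2}&\text{if }1\le p<2,\\
\big(|\lambda|\log(2+|\lambda|)\big)^{1/2}&\text{if }p=2,\\
|\lambda|^{1-1/p}&\text{if }2<p\le\infty.
\end{cases}
\]
The implied constants depend only on $p$, $G$ and the chosen scalar product.
\end{theorem}

\begin{proof}
For $p=2$ the upper bound is \eqref{eq:L2}. For finite $p\ne2$, integrate
\eqref{eq:tail} against $ps^{p-1}\,ds$ over $[0,2|\lambda|]$. For $p=\infty$
use $\|X_a-A_a\|\le2|\lambda|$.

Since $D_p\ge D_1$, Lemma \ref{le:L1} gives the lower bound for $p<2$, and for
all $p$ when $\lambda$ is bounded. For $p>2$ and large $\lambda$ use
Lemma \ref{le:count}. For $p=2$, any sequence $\lambda_n\to\infty$ has a
subsequence along which $\lambda_n/|\lambda_n|$ converges. Apply
Theorem \ref{th:log} with $\e_n=1/|\lambda_n|$, and recall that $v$ is bounded
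away from zero on the unit sphere.
\end{proof}

\subsection{Key lemmas}
We use the following theorem of Shlyakhtenko \cite{Shl}. Let $(\B,\tau)$ be a
non-commutative probability space. Let $\eta:\B\to\B$ be normal and completely
positive, with $\tau(\eta(b)b')=\tau(b\,\eta(b'))$. Then there is a Fock space
$\F=\bigoplus_{n\ge0}\F_n$ with $\F_0=L^2(\B)$, a normal action of $\B$ which
preserves the degree, and an operator $\ell$ which raises the degree by one,
such that
\begin{equation}\label{eq:fock}
\ell^*b\,\ell=\eta(b)\qquad(b\in\B).
\end{equation}
Moreover, the vector $\Omega=1\in\F_0$ defines a faithful tracial state,
extending $\tau$, on the von Neumann algebra $\mathcal M$ generated by $\B$ and
$H=\ell+\ell^*$.

\begin{lemma}\label{le:coupling}
For irreducible $\rho$ there are trace-preserving embeddings of $\End V$ and
$L^\infty(G)$ into a space $\A_\lambda$ for which \eqref{eq:L2} and
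\eqref{eq:tail} hold.
\end{lemma}

\begin{proof}
\emph{The construction.} We may assume $v>0$. Take
\[
\B=\End V\oplus L^\infty(G),\qquad\tau=\tfrac12\Big(\tr+\int_G\Big),\qquad
\eta(T\oplus f)=\sigma^*f\oplus\sigma T.
\]
Since $\eta(1)=1$, the operator $\ell$ is an isometry. It raises the degree, so
it is a unilateral shift with wandering subspace
$\mathcal K=\ker\ell^*\supseteq\F_0$.

Let $w(t)=\frac1{2\pi}\sqrt{4-t^2}$ on $[-2,2]$. Its orthonormal polynomials
are given by $q_n(2\cos\theta)=\sin((n+1)\theta)/\sin\theta$. Their recursion
shows that $q_n(H)\zeta=\ell^n\zeta$ for $\zeta\in\mathcal K$. We may thus
identify $\F$ with $L^2(w\,dt;\mathcal K)$. Then $H$ is multiplication by $t$,
and the projection $\Pi=1-\ell\ell^*$ onto $\mathcal K$ is integration against
$w$. In particular $S=\sgn H$ is a self-adjoint unitary.

Let $e=1\oplus0\in\B$. As $\eta(e)=1-e$, relation \eqref{eq:fock} gives
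$e\ell e=0$ and $(1-e)\ell(1-e)=0$. So $H$ and $S$ anticommute with $2e-1$,
that is, $S(1-e)S=e$. Put $\A_\lambda=e\mathcal Me$ and $\E=2\tau$. The
embeddings are $T\mapsto T\oplus0$ and $f\mapsto S(0\oplus f)S$.

\emph{The $L^2$ estimate.} Expand $\sgn=\sum_ns_nq_n$ in $L^2(w\,dt)$. Only odd
$n$ occur, and
\[
s_{2k-1}=\frac4\pi\int_0^{\pi/2}\sin(2k\theta)\sin\theta\,d\theta
=\frac{(-1)^{k+1}\,8k}{\pi(4k^2-1)}.
\]
The numbers $w_k=s_{2k-1}^2$ sum to $1$, and $w_k\le\frac4{\pi^2k(k-1)}$ for
$k\ge2$. For $b,b'\in\B$, the grading and \eqref{eq:fock} give
\[
\tau(SbSb')=\Big\langle\sum_ns_n\ell^n\Omega,\;
b\sum_ns_n\ell^nb'\Omega\Big\rangle=\sum_ns_n^2\,\tau\big(\eta^n(b)b'\big).
\]
Take $b=0\oplus\sigma X_a$ and $b'=X_a\oplus0$. By Lemma \ref{le:coherent}(1),
\[
\sum_a\E(A_aX_a)=\sum_{k\ge1}w_k\sum_a\tr(X_a\Phi^kX_a)
\ge|\lambda|^2\sum_{k\ge1}w_kc^{k-1}.
\]
Since $\|X\|_2^2+\|A\|_2^2=v+2|\lambda|^2$, we obtain
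\[
\|X-A\|_2^2\le v+\frac{8|\lambda|^2}{\pi^2}\sum_{j\ge1}\frac{1-c^j}{j(j+1)}
=v+\frac{8|\lambda|^2}{\pi^2}\cdot\frac{1-c}c\log\frac1{1-c}.
\]
This is \eqref{eq:L2}, because $1-c=v/C$.

\emph{The tail estimate.} Fix a unit vector $x$. Put $b=X(x)\oplus A(x)\in\B$
and $M=|\delta||\lambda|$. In our coupling, $X(x)-A(x)$ is the corner in
$e\mathcal Me$ of $b-SbS=[b,S]S$. So we must estimate $[b,S]$.

By \eqref{eq:fock},
\[
[b,\ell]=R+\ell\,(\eta(b)-b),\qquad R=\Pi b\ell,\qquad
R^*R=\eta(b^2)-\eta(b)^2.
\]
Sum the positive operators $\eta(b^2)-\eta(b)^2$ over an orthonormal basis
containing $x$. The result is
$\big(|\lambda|^2-\sum_a(\sigma^*A_a)^2\big)\oplus v$, which is at most $v$ by
Lemma \ref{le:coherent}(2). Hence $\|R\|^2\le v\le2M$. By
Lemma \ref{le:coherent}(3), $\|\eta(b)-b\|\le2|\delta|$. Thus
\[
[b,H]=R-R^*+K,\qquad\|K\|\le4|\delta|.
\]

The gain comes from $R=\Pi R$ and Kato's smoothness estimate \cite{Kat}. In our
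model this estimate is just Plancherel's theorem and $w\le1/\pi$:
\[
\int_\R\|\Pi e^{isH}\phi\|^2\,ds=2\pi\int\|\phi(t)\|^2w(t)^2\,dt
\le2\|\phi\|^2\qquad(\phi\in\F).
\]
Now $[b,e^{itH}]=i\int_0^te^{i(t-s)H}[b,H]e^{isH}\,ds$. By Cauchy--Schwarz,
each of $R$ and $R^*$ contributes at most $\sqrt{2|t|}\,\|R\|$ to the norm.
Using also $\|b\|\le|\lambda|$, we get
\[
\|[b,e^{itH}]\|\le\min\big(4\sqrt{M|t|}+4|\delta||t|,\;2|\lambda|\big)
\le7\sqrt{M|t|}.
\]
For $r>0$ consider the function
\[
f_r(h)=\max\big(-1,\min(1,h/r)\big)
=\frac2\pi\int_0^\infty\frac{\sin t\,\sin(th/r)}{t^2}\,dt.
\]
Since $\int_0^\infty|\sin t|\,t^{-3/2}\,dt\le4$, we have
$\|[b,f_r(H)]\|\le18\sqrt{M/r}$. In $(\mathcal M,\tau)$ the operator $S-f_r(H)$
has rank at most $2r/\pi$, so its commutator with $b$ has rank at most
$4r/\pi$. Choose $r=324M/s^2$ and recall that $\E=2\tau$. We obtain
\[
\PP(|X(x)-A(x)|>s)\le\frac{8r}\pi\le\frac{10^3M}{s^2}.\qedhere
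\]
\end{proof}

\begin{lemma}\label{le:cubic}
In the setting of Theorem \ref{th:log}, let $Y_n$ be classical vectors coupled
to $\e_nX_n$, and suppose that $Z_n=\e_nX_n-Y_n$ satisfies
$\|Z_n\|_2^2=O(\e_nL_n)$. Let $\chi:\g\to[0,1]$ be Lipschitz with compact
support, let $u,u'\in\g$, and put
$I=\E\big[\chi(A)^3\langle A,[u,u']\rangle\big]$. Then
\[
\liminf_n\frac{\|\chi(Y_n)Z_n(u)\|_2^2+\|\chi(Y_n)Z_n(u')\|_2^2}{\e_nL_n}
\ge\frac{\sqrt3}{10}\,|I|.
\]
\end{lemma}

\begin{proof}
We drop the index $n$, write $X$ for $\e_nX_n$, write $\chi$ for $\chi(Y)$, and
put $h=\chi^3$. Note that $\|X\|_2=O(1)$. Since
$\|e^{iX(x)}-e^{iY(x)}\|_2\le\|Z(x)\|_2\to0$, Theorem \ref{th:weak} and
L\'evy's theorem show that $Y$ converges weakly to $A$. Hence
$\E[hX([u,u'])]\to I$.

Put $x_0=u$ and $x_{1,2}=-\frac12u\pm\frac{\sqrt3}2u'$, so that
$x_0+x_1+x_2=0$. All estimates below are uniform in the range
\begin{equation}\label{eq:range}
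L^2\le t\le\e^{-1/2}L^{-1}.
\end{equation}
Define
\[
U_j=e^{itX(x_j)}=\rho(\exp\e tx_j),\qquad V_j=e^{itY(x_j)},\qquad
\Delta_j=U_j-V_j.
\]

\emph{Error terms.} Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
\Delta_j=i\int_0^te^{i(t-s)Y(x_j)}Z(x_j)e^{isX(x_j)}\,ds.
\end{equation}
It gives $\|\Delta_j\|_2=O(t\sqrt{\e L})=o(1)$. The group commutator of
$\exp\e tx_j$ and $\exp\e tx_k$ is $\exp z$ with $|z|=O(\e^2t^2)$, and
$\rho(\exp z)=e^{iX(z)/\e}$. So $\|[U_j,U_k]\|_2=O(\e t^2)$.

Conjugation by $U_j$ acts on $X$ through $\Ad$, so $\|[X_a,U_j]\|_2=O(\e t)$.
Therefore $\|[Y_a,U_j]\|_2=O(\sqrt{\e L})$. For any function $f$,
\[
\|[f(Y),U_j]\|_2^2=\sum_{y,y'}|f(y)-f(y')|^2\,\|P_yU_jP_{y'}\|_2^2.
\]
Hence $[\chi,U_j]$ and $[h,U_j]$ also have $L^2$ norm $O(\sqrt{\e L})$. By
\eqref{eq:range}, $t\e L=o(\e t^2)$. We conclude that
\begin{equation}\label{eq:error}
\|\Delta_l\|_2\big(\|[U_j,U_k]\|_2+\|[\chi,U_j]\|_2+\|[h,U_j]\|_2\big)
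=o(\e t^2).
\end{equation}

\emph{The cubic identity.} Put $T_j=V_j+s\Delta_j$ and consider the cubic
polynomial
\[
\varphi(s)=\sum_\pi\sgn(\pi)\,\E\big[h\,T_{\pi(0)}T_{\pi(1)}T_{\pi(2)}\big],
\]
where $\pi$ runs over the permutations of $\{0,1,2\}$. In $\varphi'(s)$, pair
the terms which differ by an exchange of the two undifferentiated factors. Up
to sign, each pair is one of
\[
\E\big[h\Delta_l[T_j,T_k]\big],\qquad\E\big[h[T_j,T_k]\Delta_l\big],\qquad
\E\big[\Delta_l(T_khT_j-T_jhT_k)\big].
\]
The operators $h$ and $V_j$ all commute, so $\varphi(0)=\varphi'(0)=0$. By
\eqref{eq:error}, $\varphi'(1)=o(\e t^2)$.

By the Baker--Campbell--Hausdorff formula,
$U_{\pi(0)}U_{\pi(1)}U_{\pi(2)}=e^{iX(z_\pi)/\e}$ with
\[
z_\pi=\sgn(\pi)\frac{\sqrt3}4\e^2t^2[u,u']+O(\e^3t^3).
\]
The exponential equals $1+iX(z_\pi)/\e$ up to an error $O(\e^2t^4)=o(\e t^2)$
in $L^1$. Therefore $\varphi(1)=\big(\frac{3\sqrt3}2iI+o(1)\big)\e t^2$. As
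$\varphi$ has a double zero at $0$, its leading coefficient is
$\varphi'(1)-2\varphi(1)$. This means that
\[
\sum_\pi\sgn(\pi)\,\E\big[\chi^3\Delta_{\pi(0)}\Delta_{\pi(1)}
\Delta_{\pi(2)}\big]=\big(-3\sqrt3\,iI+o(1)\big)\e t^2.
\]
Since $[\chi,\Delta_j]=[\chi,U_j]$ and $\|\Delta_j\|\le2$, estimate
\eqref{eq:error} allows us to move one factor $\chi$ in front of each
$\Delta_j$. H\"older's inequality and the inequality of the means then give
\begin{equation}\label{eq:scale}
\big(3\sqrt3\,|I|+o(1)\big)\e t^2\le2\sum_j\|\chi\Delta_j\|_3^3.
\end{equation}

\emph{Summation over the scales.} Let $F(z)=z^3$ on $[0,1]$ and $F(z)=7z-6$ for
$z\ge1$. This function is convex and dominates $z^3$ on $[0,2]$. Also
\[
\int_0^\infty F(tz)\,t^{-3}\,dt=5z^2\qquad(z\ge0).
\]
Since $\chi$ commutes with $Y$, formula \eqref{eq:duhamel} expresses
$\chi\Delta_j$ as an average of operators obtained from $t\chi Z(x_j)$ by
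multiplying on both sides by unitaries. By convexity,
\[
\|\chi\Delta_j\|_3^3\le\E F(|\chi\Delta_j|)\le\E F\big(t|\chi Z(x_j)|\big).
\]
Integrate \eqref{eq:scale} against $t^{-3}\,dt$ over the range
\eqref{eq:range}, whose logarithmic length is $(\frac12+o(1))L$. The result is
\begin{align*}
\Big(\frac{3\sqrt3}2|I|+o(1)\Big)\e L&\le10\sum_j\|\chi Z(x_j)\|_2^2\\
&=15\big(\|\chi Z(u)\|_2^2+\|\chi Z(u')\|_2^2\big).\qedhere
\end{align*}
\end{proof}

In the last two lemmas $G$ is semisimple and $\rho$ is irreducible with
$\lambda\ne0$. The constants $c_i>0$ and all implied constants are independent
of $\lambda$.

\begin{lemma}\label{le:L1}
We have $D_1(X)\ge c_0|\lambda|^{1/2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:casimir}, $\sum_a\|X_a\|_1\ge|\lambda|$. Each $e_a$ is conjugate
to an element of $\h$, and the roots span $\h$. So
$\|X(\alpha)\|_1\ge c_1|\lambda|$ for some positive root $\alpha$.

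Put $t=\theta|\lambda|^{-1/2}$, $U=e^{itX(u_\alpha)}$ and
$U'=e^{itX(u'_\alpha)}$. The group commutator of $U$ and $U'$ is $e^{iX(z)}$
with $z=t^2\alpha+O(t^3)$. Nonzero weights are bounded away from $0$. So we can
fix a small $\theta$, independent of $\lambda$, for which $\|X(z)\|\le\pi$ and
$\|X(z)\|_1\ge c_1\theta^2/2$. Then $\|[U,U']\|_1\ge c_1\theta^2/\pi$.

If $Y$ is classical, then $e^{itY(u_\alpha)}$ and $e^{itY(u'_\alpha)}$ commute.
By Duhamel's formula, $\|[U,U']\|_1=O(t\|X-Y\|_1)$. The claim follows.
\end{proof}

\begin{lemma}\label{le:count}
There is $\theta>0$ such that, if $|\lambda|\ge1/\theta$, then every coupling
of $X$ with a classical vector $Y$ satisfies
\[
\max_a\PP\big(|X_a-Y_a|>\theta|\lambda|\big)>\theta/|\lambda|.
\]
\end{lemma}

\begin{proof}
Rescale $X$ and $Y$ by $\e=1/|\lambda|\le\theta$ and put $\Lambda=\e\lambda$.
If the inequality fails, then $X-Y=Z'+Z''$ with $\|Z'_a\|\le\theta$ and
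$\rk Z''_a\le\theta\e$.

We first locate $Y$. Let $q$ be an invariant polynomial on $\g$, evaluated on
non-commuting variables by symmetrization. By Schur's lemma $q(X)$ is a scalar.
It equals $q(\Lambda)+O(\sqrt\e)$, since
$\sum_a\|(X_a-\Lambda_a)\psi\|^2=\e^2v(\lambda)=O(\e)$. Hence
$\|q(X-Z')-q(\Lambda)\|=O(\sqrt\theta)$. Moreover $q(X-Z')-q(Y)$ has rank
$O(\theta\e)$. Thus $q(Y)=q(\Lambda)+O(\sqrt\theta)$ outside an event of
probability $O(\theta\e)$. Apply this to finitely many invariants which
separate the orbits and include $|y|^2$. By compactness, outside an event of
probability $O(\theta\e)$ the vector $Y$ lies within $\theta'$ of the orbit of
$\Lambda$. Here $\theta'\to0$ as $\theta\to0$, uniformly in $\Lambda$.

Choose a simple root $\alpha$ with
$\gamma=\langle\Lambda,\alpha\rangle\ge c_2$. Let $\omega$ be the corresponding
fundamental weight, and let $X^\omega$ be the vector of the representation
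$V_\omega$ of $\g$. For a random vector $Z$ put
$\widehat Z=\sum_aZ_a\otimes X^\omega_a$. We use the trace $\E\otimes\Tr$ on
$\A\otimes\End V_\omega$.

The operator $\widehat X$ commutes with $\g$. Evaluating it on the product of
the highest weight vectors, we see that it equals
$\langle\Lambda,\omega\rangle$ on $V_{\lambda+\omega}\subseteq V\otimes
V_\omega$. By Weyl's dimension formula, the projection $P$ onto this component
has trace
\[
\frac{\dim V_{\lambda+\omega}}{\dim V}\ge
1+\frac{\langle\omega,\alpha\rangle}{\langle\lambda+\delta,\alpha\rangle}
\ge1+c_3\e.
\]
Every weight of $V_\omega$ other than $\omega$ is at most $\omega-\alpha$. So
for $y$ on the orbit of $\Lambda$, all eigenvalues of $X^\omega(y)$ but one are
at most $\langle\Lambda,\omega\rangle-\gamma$. For small $\theta$ it follows
that the spectral projection $Q$ of $\widehat Y$ for
$(\langle\Lambda,\omega\rangle-\gamma/2,\infty)$ has trace at most
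$1+O(\theta\e)$. The support $Q'$ of $\widehat{Z''}$ has trace $O(\theta\e)$.

For small $\theta$ the trace of $P$ therefore exceeds that of $Q\vee Q'$. So
the range of $P$ contains a unit vector $\xi$ with $Q\xi=Q'\xi=0$. Then
\[
\gamma/2\le\langle\xi,(\widehat X-\widehat Y)\xi\rangle
=\langle\xi,\widehat{Z'}\xi\rangle=O(\theta),
\]
which is impossible for small $\theta$.
\end{proof}

\subsection{The constant in front of the logarithm}\label{sec:open}
Theorem \ref{th:log} confines the constant to the interval
$[\sqrt3/10,\,8/\pi^2]\approx[0.17,\,0.81]$. We have not proved that the limit
exists. A heuristic computation with periodic bases in flat phase space
suggests that it exists and equals $\frac12\E v(A)$. For irreducible
representations of a semisimple group this would mean
$W_2(X,A)^2\sim\langle\lambda,\delta\rangle\log|\lambda|$. We leave this as a
conjecture.

\section{Applications of the main theorems}\label{sec:appl}

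\subsection{The series of unitary groups}
Equip $\mathfrak u(N)$ with the scalar product $\Tr xy^*$. If $X$ and $Y$ are
written as $N\times N$ matrices with entries in $\A$, then $N^{-1}\|X-Y\|_2^2$
is their squared distance with respect to $\tr\otimes\,\E$.

\begin{corollary}\label{co:unitary}
Let $\rho_N$ be an irreducible representation of $U(N)$ with highest weight
$(\lambda_{N,i})$, and let $\hbar_N>0$. Suppose that the empirical measures of
the numbers $\hbar_N\lambda_{N,i}$ have bounded second moments and converge
weakly to a measure which is not a point mass. Then there are $c_1,c_2>0$ such
that, for large $N$,
\begin{multline*}
c_1N\hbar_N\le\frac{D_2(\hbar_NX_N)^2}N\le\frac{W_2(\hbar_NX_N,\hbar_NA_N)^2}N\\
\le c_2N\hbar_N\log\Big(2+\frac1{N\hbar_N}\Big).
\end{multline*}
In particular, these normalized distances tend to zero if and only if
$N\hbar_N\to0$.
\end{corollary}

\begin{proof}
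Here $v(\lambda)=\sum_{i<j}(\lambda_i-\lambda_j)$. The assumptions give
$\hbar_Nv(\lambda_N)\asymp N^2$ and $\hbar_N^2|\lambda_N|^2\asymp N$. Apply
Theorem \ref{th:coupling}.
\end{proof}

So outside this range the freeness proved in \cite{CNS} cannot be explained by
an $L^2$ approximation with classical matrices.

\subsection{Central limit theorem}
Let $G$ be semisimple and let $\rho$ be nontrivial. The random highest weight
of $\rho^{\otimes n}$, divided by $\sqrt n$, converges weakly and in moments to
the eigenvalues of a nonzero Gaussian matrix; see \cite{Kup} and
\cite[Section 5.2]{CS}. Theorem \ref{th:log} with $\e_n=n^{-1/2}$ gives the
rate at which the sums become classical.

\begin{corollary}
The vector $X_n$ of $\rho^{\otimes n}$ satisfies
$D_2(X_n/\sqrt n)\asymp n^{-1/4}\sqrt{\log n}$ as $n\to\infty$. In particular,
convergence to the Gaussian limit in $W_2$ cannot be faster than this.
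\end{corollary}

\subsection{Commuting matrices on the representation space}
The space $\A_\lambda$ is infinite-dimensional. At the cost of a constant
factor, the $L^2$ bound can be attained on $V$ itself.

\begin{proposition}\label{pr:matrices}
Let $\rho$ be irreducible with $v=v(\lambda)>0$. There are commuting hermitian
matrices $Y_a\in\End V$, with joint spectrum in the orbit of $\lambda$, such
that
\[
\|X-Y\|_2^2\le6v\big(1+\log(1+|\lambda|^2/v)\big).
\]
\end{proposition}

\begin{proof}
We use the notation of Section \ref{sec:coherent} and the sampling algorithm of
\cite{HKPV}. Let $Q_k$ be the projection onto the orthogonal complement of
$\psi_{g_1},\dots,\psi_{g_k}$. Choose $g_{k+1}$ with density
$\frac d{d-k}\|Q_k\psi_g\|^2$, and let $\xi_{k+1}$ be the normalization of
$Q_k\psi_{g_{k+1}}$. The vectors $\xi_1,\dots,\xi_d$ form an orthonormal basis.
Put
\[
Y_a=\sum_kA_a(g_k)\,|\xi_k\rangle\langle\xi_k|,\qquad X'_a=\sigma^*A_a.
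\]
By \cite{HKPV}, given $g_1,\dots,g_k$ the remaining points form the
determinantal process with kernel $d\langle\psi_g,Q_k\psi_{g'}\rangle$. Hence
the conditional variance of $\Sigma=\sum_j\Ad_{g_j}\lambda$, summed over the
coordinates, is
\[
\Var_k=(d-k)|\lambda|^2-T_k,\qquad T_k=\sum_a\Tr(Q_kX'_aQ_kX'_a)\ge0.
\]
By the law of total variance and Lemma \ref{le:coherent}(2),
$\E\Var_k\le\Var_0\le dv$. Expanding the square and integrating over $g_{k+1}$,
we find
\[
\E\sum_a\big\|(X'_a-A_a(g_{k+1}))\xi_{k+1}\big\|^2
\le2|\lambda|^2-\frac{2\,\E T_k}{d-k}\le\min\Big(2C,\frac{2dv}{d-k}\Big).
\]
Average over $k$. For some outcome,
\[
\|X'-Y\|_2^2\le\int_0^1\min(2C,2v/t)\,dt=2v\big(1+\log(C/v)\big).
\]
Finally $\|X-X'\|_2^2=\|(1-\Phi)X\|_2^2\le\sum_a\tr(X_a(1-\Phi)X_a)=v$. The
triangle inequality and $(1+\sqrt2)^2<6$ complete the proof.
\end{proof}

\subsection{Toy example: angular momentum}
Let $J_1,J_2,J_3$ be the spin $j$ matrices. Then $|\lambda|=v=j$, and $A$ is
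uniform on the sphere of radius $j$. In a coherent state the sum of the
variances of the three components is $j$, and no state does better.

Now take an orthonormal basis and average this sum over its vectors. The result
is the least value of $\|J-Y\|_2^2$ over triples $Y$ which are diagonal in that
basis. By Theorem \ref{th:log} and Proposition \ref{pr:matrices}, its minimum
over all bases lies between $(\frac{\sqrt3}{10}+o(1))\,j\log j$ and
$(6+o(1))\,j\log j$. So requiring the states to form an orthonormal basis
increases the uncertainty by a factor of order $\log j$.

\end{document}
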